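# Wegner model on a tree graph: existence and instability of U(1)-breaking solutions for any number of orbitals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all stable solutions of the self-consistency equation for the $N$-orbital Wegner model on a regular tree, for every $N$, branching number $K\ge2$, energy, positive disorder strength and number of replicas. All are of the standard metallic or insulating form, and the U(1) symmetry between the retarded and advanced sectors is restored in any order of removing the sources. We also prove that the U(1)-breaking solution found numerically by Arenz and Zirnbauer exists throughout the metal and is always exponentially unstable. For $N=1$ it exists nowhere else.

## I. Introduction

In field theory, the phases of disordered electrons are distinguished by the fate of a non-compact symmetry, SU(1,1), which mixes retarded and advanced Green's functions. An insulator retains the whole group, and a metal retains a compact subgroup U(1). Can a third phase retain a different subgroup?

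Arenz and Zirnbauer [1] studied this question for the Wegner model [2], using the equation of Abou-Chacra, Anderson and Thouless (AAT) [3]. For $N=1$, $K=4$ and $E=0$ they numerically found a solution $Y_{\rm sc}$ that breaks U(1) and keeps a Lorentz boost. They reported an interval of stability and associated it with singular continuous (sc) spectrum.

Zirnbauer later announced that $N=1$ has no third phase, and proposed one for $N>1$ on finite-dimensional lattices [4]. Most recently, the two authors confined the $N=1$ scenario to the critical point, where a scaling analysis gives states with a nilpotent unbroken subgroup [5].

Rigorous work on trees has established extended states at weak disorder [6,7], delocalization by resonances [8,9], and mobility edges at large $K$ [10]. It concerns Green's functions whose imaginary part has a fixed sign. The solution $Y_{\rm sc}$ lies outside that class. To our knowledge, neither its existence nor a classification of the stable solutions has been proved before.

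We supply both proofs, with no small parameter. The main step compares a conserved current with any perturbation that does not grow. We first summarize the outcome, then set up the model, and then treat the solutions type by type.

## II. Diagram of Solutions

Call an energy *metallic* if the retarded Green's function has a non-zero imaginary part on the real axis. The metallic set is open, so mobility edges count as non-metallic. Theorems 1–4 give the following picture.

| Solution | Unbroken group | Where it exists | Stable? |
|---|---|---|---|
| standard, pp-type (insulator) | SU(1,1) | non-metallic energies | yes |
| standard, ac-type (metal) | U(1) | metallic energies | yes |
| hyperbolic, as in [1] | boosts | all metallic energies; for $N=1$ only these | never |
| nilpotent, as in [5] | horocycle group | exactly the non-metallic energies | never |

There are no stable solutions other than the standard ones.

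## III. Model and Technique Used

Consider the rooted tree in which each site $x$ has children $x1,\dots,xK$, with $K\ge2$. The root is $0$, its children are $1,\dots,K$, and $|x|$ denotes depth. The Hamiltonian $h$ has independent $N\times N$ blocks:

- $V_x$, on site $x$, is a GUE matrix with entries of variance $w^2>0$.
- $T_x$, on the edge from the parent to $x$, has independent standard complex Gaussian entries.

The edges with $\|T_x\|>R$ form finite clusters when $R$ is large. Hence $h$ is a bounded perturbation of a direct sum of finite matrices, and it is essentially self-adjoint on finitely supported vectors.

We write $\operatorname{Re}G=(G+G^*)/2$ and $\operatorname{Im}G=(G-G^*)/2i$. Relations between random variables hold almost surely. Constants $c,C>0$ are deterministic and may change from line to line.

### A. AAT self-consistency equation

For $r$ replicas and real $E$, the AAT equation is

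$$
\mathcal G_0^{-1}=E-V_0-\sum_{j=1}^K T_j\mathcal G_jT_j^* \tag{1}
$$

on $\mathbb C^r\otimes\mathbb C^N$, with $V$ and $T$ acting on the second factor. A *solution* is a probability law that is reproduced by (1) when the $\mathcal G_j$ are drawn from it independently. For $r=1$ we write $G$ instead of $\mathcal G$. The function $Y$ of [1] is the Fourier–Laplace transform of the law of $\mathcal G^{-1}$ for $r=2$, $N=1$.

The *data at* $x$ are the variables on the sites and edges of the subtree rooted at $x$. Let $\mathcal D_x$ denote these data without the variables on $x$ itself. A *field* is a family of additional site variables such that the data at $1,\dots,K$ are independent copies of the data at $0$, independent of $(V_0,T_1,\dots,T_K)$. Random sources are treated like $V$. We use three facts about fields (cf. [11]):

- Every solution extends to a field obeying (1) at all sites, by Kolmogorov's theorem.
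- Weak limits of fields are fields.
- Two fields combine into one when taken conditionally independent given $h$.

### B. Sources and symmetry types

Following [1], replace $E$ by $E+i\varepsilon\sigma_3+ib_x\sigma_1$. Here $\varepsilon>0$, and the $b_x$ are independent centered real Gaussians of variance $w_\beta^2$. Let $\mathcal G_x(\varepsilon,w_\beta)$ be the block at $x$ of the resulting Green's function on the subtree at $x$.

In the basis where $\sigma_1$ is diagonal and $\sigma_3$ exchanges the two components,

$$
\mathcal G=\begin{pmatrix}G&-id_1\\-id_2&G^*\end{pmatrix},\qquad d_1,d_2\ge0. \tag{2}
$$

Indeed, $d_1$ and $d_2$ are blocks of $\varepsilon(\mathsf X^*\mathsf X+\varepsilon^2)^{-1}$ and $\varepsilon(\mathsf X\mathsf X^*+\varepsilon^2)^{-1}$, where $\mathsf X=E-h+ib$. This is Girko's Hermitization of $\mathsf X$.

The group U(1) acts by conjugation with $e^{i\alpha\sigma_3}$. A boost sends $(d_1,d_2)$ to $(e^\varphi d_1,e^{-\varphi}d_2)$, so a boost-invariant law has $d_1=d_2=0$. We consider two types of U(1)-breaking solutions of the form (2):

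- **Hyperbolic:** $d_1=d_2=0$, and $G$ is not almost surely Hermitian but has the same law as $G^*$. This is the type of $Y_{\rm sc}$ in [1]. The last condition reflects the symmetry $b\to-b$.
- **Nilpotent:** $G=G^*$, $d_2=0$ and $d_1\not\equiv0$.

### C. Stability

For an invertible field $\mathcal G$, put

$$
(\mathcal L_{\mathcal G}P)_0=\mathcal G_0\Big(\sum_jT_jP_jT_j^*\Big)\mathcal G_0^*. \tag{3}
$$

For solutions of the form (2) this is the linearized AAT map. To see this, use $\mathcal G^*=\sigma_2\mathcal G\sigma_2$ and set $P=\delta\mathcal G\,\sigma_2$.

A *supersolution* is a field $P\ge0$ with $P\ge\mathcal L_{\mathcal G}P$. We call a solution **stable** if it has a positive definite supersolution. This permits marginal modes, such as Goldstone modes, and imposes no moment condition. For $r=1$, Theorem 3 shows that the only alternative is exponential growth.

### D. Five tools

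**Lemma 1 (Wegner bound).** Let $\mathcal G=(\mathcal Z-V_0)^{-1}$ have the form (2), with $\mathcal Z$ fixed. Each of $\|G\|$ and $(\|d_1\|\|d_2\|)^{1/2}$ exceeds $t$ with probability at most $C_N/(wt)$. In particular, this holds for $G=(Z-V_0)^{-1}$ with any complex matrix $Z$.

*Proof.* For a unit vector $u\in\mathbb C^N$, the compression $\mathcal G_u$ to $\mathbb C^2\otimes u$ has determinant
$$\Delta=|u^*Gu|^2+(u^*d_1u)(u^*d_2u).$$
Put $v=u^*V_0u$. If $\Delta\neq0$, the Schur formula gives $\frac12\operatorname{tr}\mathcal G_u^{-1}=v_0-v$, with $v_0$ independent of $v$. The left side equals $\operatorname{Re}(u^*Gu)/\Delta$, so $\Delta^{1/2}\le|v-v_0|^{-1}$. This has the asserted tail.

Finitely many $u$ control $\|G\|$, by polarization. Among $2N-1$ fixed vectors in general position, at least $N$ satisfy $u^*d_1u\ge c\|d_1\|$. The same holds for $d_2$, so one vector satisfies both bounds. ∎

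**Lemma 2 (inheritance).** Consider a property of the data that holds at a site whenever it holds at all its children. Suppose that, conditionally on the data at any one site of depth two, it fails at the root with probability at most $\delta<K^{-2}$. Then it holds almost surely.

*Proof.* Failure at the root implies failure along an infinite path. Examining every second site bounds the probability of failure along some path of length $2m$ by $K^{2m}\delta^m$, which tends to zero. ∎

**Lemma 3 (kernels).** The kernel of a supersolution $P$ is $\mathsf S\otimes\mathbb C^N$ for a deterministic subspace $\mathsf S\subset\mathbb C^r$. It is invariant under $\mathcal G^*$.

*Proof.* By (3), $\mathcal G_0^*\ker P_0\subset (T_j^*)^{-1}\ker P_j$ for each $j$. The nullity $k$ therefore satisfies $\mathbb P(k\ge m)\le\mathbb P(k\ge m)^K$, so it is deterministic and the inclusions are equalities.

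The subspaces on the right are thus both independent and equal, hence deterministic. Their law is $\mathrm U(N)$-invariant, so they have the form $\mathsf S\otimes\mathbb C^N$. Such a space is preserved by $T_j^*$, and both claims follow. ∎

For $r=1$, a non-zero supersolution is therefore positive definite. This extends the zero–one law of [8].

Next, let $\mathcal G$ be a solution and $\Omega$ an anti-Hermitian $r\times r$ matrix. Define the Hermitian *current* $J=\mathcal G\Omega-\Omega\mathcal G^*$. Writing $J=\mathcal G(\Omega\mathcal G^{*-1}-\mathcal G^{-1}\Omega)\mathcal G^*$ and inserting (1) gives the Ward identity $J=\mathcal L_{\mathcal G}J$.

**Lemma 4 (comparison).** Let $P$ be a positive definite supersolution, and let $J$ be a current that is not almost surely $\le0$. Then, for some constant $\rho>0$, the field $\rho P-J$ is a supersolution with non-trivial kernel.

*Proof.* We first show that $J\le CP$. Fix a path $0,x,y$ and a large $R$, and put $U=E-V_0-\sum_{j\ne x}T_j\mathcal G_jT_j^*$. Consider the event that $\|U\|,\|T_x\|\le R$ and that $x$ and $y$ each have a sibling with $TPT^*\ge1/R$. It is independent of the data at $y$, and its probability tends to one as $R\to\infty$.

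Put $F=\mathcal G_0T_x\mathcal G_x$. On this event, two uses of the supersolution inequality give
$$RP_0\ge\mathcal G_0\mathcal G_0^*+FF^*.$$
Equation (1) reads $1=\mathcal G_0U-FT_x^*$, whence $1\le2R^2(\mathcal G_0\mathcal G_0^*+FF^*)$. Thus, on the event,
$$J_0\le\|\Omega\|(1+\mathcal G_0\mathcal G_0^*)\le CP_0.$$
By the Ward identity, the inequality $J\le CP$ passes from children to parent. Lemma 2 shows that it holds almost surely.

Now argue as in Perron–Frobenius theory. Let $\rho>0$ be the least constant with $J\le\rho P$. Then $W=\rho P-J$ is a supersolution. If $W$ were positive definite, the first part would give $J\le CW$, that is, $J\le\frac{C}{1+C}\rho P$. This contradicts minimality, and Lemma 3 completes the proof. ∎

The last tool adapts tightness arguments from [8,12].

**Lemma 5 (rescaling).** Consider a sequence of real fields with $\zeta_0\ge\max(\zeta_1,\zeta_2)-\theta$, where the variables $\theta$ are tight. Then $\zeta_0$ minus its median is tight.

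Consequently, suppose $\mathcal G$ and $\mathcal G^{-1}$ are tight along a sequence and have non-zero supersolutions $J$. Let $m$ be the median of $\operatorname{tr}J$. Then $(\mathcal G,J/m)$ converges in law along a subsequence to a field with a non-zero supersolution.

*Proof.* Given $\delta<1/4$, choose $M$ with $\mathbb P(\theta>M)\le\delta$ along the sequence. The distribution function of $\zeta_0$ satisfies $F(t)\le F(t+M)^2+\delta$. Finitely many iterations of $f\mapsto f^2+\delta$ carry $1-2\delta$ below $2\delta$. The corresponding quantiles therefore stay a bounded distance apart.

For the consequence, take $\zeta=\log\operatorname{tr}J$ and use $\operatorname{tr}J_0\ge\|\mathcal G_0^{-1}\|^{-2}\|T_j^{-1}\|^{-2}\operatorname{tr}J_j$. ∎

## IV. Analysis: Symmetry Breaking

### A. Solutions of pp- and ac-type

**Theorem 1.** For every $N\ge1$, $K\ge2$, $w>0$ and real $E$:

(a) The root block of $(E+i\varepsilon-h)^{-1}$ converges in probability, as $\varepsilon\downarrow0$, to a solution $G^+$. The limit is continuous in probability in $(E,w)$. Either $\operatorname{Im}G^+<0$ almost surely (the metallic case), or $\operatorname{Im}G^+=0$ almost surely.

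(b) For every $r$, the stable solutions of (1) are exactly

$$
\mathcal G=1\otimes\operatorname{Re}G^++i\Lambda\otimes\operatorname{Im}G^+,\qquad \Lambda^2=1, \tag{4}
$$

where $\Lambda$ is a deterministic $r\times r$ matrix.

The condition $\Lambda^2=1$ is the constraint of the standard nonlinear $\sigma$ model. Here it holds exactly, at arbitrary coupling.

*Proof.* At $E+i\varepsilon$, the field $J=-\operatorname{Im}G>0$ obeys
$$J=\varepsilon GG^*+\mathcal L_GJ=\varepsilon G^*G+\mathcal L_{G^*}J.$$
By Lemmas 1, 3 and 5, any sequence $\varepsilon\to0$ has a subsequence along which $(G,J/m)$ converges in law to a field $(G^+,P')$. Here $P'$ is a positive definite supersolution for both $G^+$ and $G^-:=(G^+)^*$. We first prove (b) for such a limit point.

Let $\mathcal G$ be a solution with supersolution $P>0$, coupled to $(G^+,P')$ in any way that forms a field. Identify $e\in\mathbb C^r$ with the matrix $e\otimes1_N$, and put $C_e=\mathcal Ge-eG^+$. The solution $\mathcal G\oplus G^-$ has the supersolution $P\oplus P'$ and the current

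$$
J=\begin{pmatrix}0&C_e\\C_e^*&0\end{pmatrix},\qquad\text{obtained from}\quad\Omega=\begin{pmatrix}0&e\\-e^*&0\end{pmatrix}.
$$

Suppose $C_e\not\equiv0$. By Lemmas 3 and 4, some $\rho(P\oplus P')-J$ has kernel $\mathsf S\otimes\mathbb C^N\neq0$. Since $P>0$, the space $\mathsf S$ contains no non-zero vector of the form $(u,0)$. It is therefore spanned by one vector $(u,1)$.

Invariance of the kernel gives $u^*\mathcal G=G^-u^*$. The last row of the kernel equation then gives

$$
\rho P'=u^*C_e=(u^*e)(G^--G^+). \tag{5}
$$

In particular, $u^*e\neq0$ and $G^+\neq G^-$. So if $G^+$ is Hermitian, every $C_e$ vanishes and (4) holds.

Otherwise, define the deterministic subspaces
$$R_\pm=\{e:\mathcal Ge=eG^\pm\},\qquad L_\pm=\{u:u^*\mathcal G=G^\pm u^*\},$$
and put $\ell_\pm=\dim L_\pm$. Equation (5) shows that $L_-^\perp\subset R_+$. Exchanging $G^+$ and $G^-$ gives $L_+^\perp\subset R_-$. Computing the partial trace of $\mathcal G$ over $\mathbb C^r$ in bases adapted to $L_-$ and to $L_+$ yields
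$$(r-\ell_-)G^++\ell_-G^-=\ell_+G^++(r-\ell_+)G^-.$$
Hence $\ell_++\ell_-=r$. As $R_+\cap R_-=0$, we get $R_+\oplus R_-=\mathbb C^r$, which is (4).

Conversely, if $g^{-1}\Lambda g$ is diagonal, then $gg^*\otimes P'$ is a supersolution for (4).

For (a), take a joint limit point along any two sequences $\varepsilon\to0$. By the case $r=1$ just proved, its two components are equal or adjoint to each other. Both have $\operatorname{Im}\le0$, so they are equal. The Green's function is thus Cauchy in probability. The argument also allows $(E,w)$ to converge along the sequences, with $V/w$ fixed, which gives continuity. The dichotomy is Lemma 3 applied to $-\operatorname{Im}G^+$. ∎

### B. Removing the sources

Spontaneous breaking of U(1) would be detected by removing $\varepsilon$ faster than $w_\beta$. The next result excludes this at the nonlinear level, including at a mobility edge.

**Theorem 2.** As $(\varepsilon,w_\beta)\to(0,0)$ in any manner,
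$$\mathcal G_0(\varepsilon,w_\beta)\longrightarrow1\otimes\operatorname{Re}G^++i\sigma_3\otimes\operatorname{Im}G^+$$
in probability.

*Proof. Step 1: tight sequences.* Suppose $\mathcal G_0$ is tight along the sequence. Then so is $\mathcal G_0^{-1}$, by the recursion. Since $\sigma_1$ and $\sigma_3$ anticommute, $b$ drops out of the Ward identity for $J=-\operatorname{Im}(\mathcal G\sigma_3)=d_1\oplus d_2$:
$$J=\varepsilon\mathcal G\mathcal G^*+\mathcal L_{\mathcal G}J.$$
Lemma 5 gives a limit point, taken jointly with $G^+$, that has a non-zero supersolution $P$.

This $P$ commutes with $\sigma_1$. The joint law is invariant under conjugation by $\sigma_3$, which implements $b\to-b$. The space $\mathsf S$ of Lemma 3 is therefore invariant under both matrices, so $\mathsf S=0$.

The limit is thus of the form (4). In the metallic case $\Lambda$ must commute with $\sigma_3$, and (2) then forces $\Lambda=\sigma_3$. This proves the theorem for tight sequences.

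*Step 2: a small mass cannot escape to infinity.* By Lemma 1, $G$ is always tight. Adjoin a point $\infty$ to the range of each $d_i$, and pass to a limit field with a Skorokhod representation. Put $p=\mathbb P(d_1=\infty)=\mathbb P(d_2=\infty)$. We claim that there is $\delta_0(N,K)>0$ such that $p\le\delta_0$ implies $p=0$.

Before the limit, block inversion gives
$$d_{1,0}=(D_2+X^*D_1^{-1}X)^{-1},\qquad d_{2,0}=(D_1+XD_2^{-1}X^*)^{-1}.$$
Here $D_i=\varepsilon+\sum_jT_jd_{i,j}T_j^*$, and $X=E-V_0+ib_0-\sum_jT_jG_jT_j^*$ has a finite limit. The limit field therefore obeys four rules:

1. If $d_1=\infty$ at a site, then $d_2=0$ there, by Lemma 1.
2. If all children have $d_2=0$ and one has $d_1=\infty$, the parent has $d_1=\infty$.
3. If some child has a finite $d_1$ of full rank, the parent has finite $d_2$.
4. If all $d_i$ are finite at the parent and its children, then $\operatorname{rank}d_{1,0}\ge\min(N,\sum_j\operatorname{rank}d_{1,j})$.

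Rule 4 uses the min–max principle and the fact that the $T_j$ put the ranges in general position.

Put $q=\mathbb P(0\ne d_1\ne\infty)$. First suppose $q\le1/(4K)$, and take $\delta_0\le1/(8K)$. With $z=\mathbb P(d_2=0)=1-p-q$, rules 1 and 2 give
$$p\ge z^K-(z-p)^K\ge Kp(z-p)^{K-1}.$$
Since $(z-p)^{K-1}>1/2$, this forces $p=0$.

Now suppose $q>1/(4K)$. Let $f$ be the probability that $d_1$ is not a finite matrix of full rank. Choose $\ell(N,K)$ so that, with probability at least $1-1/(4K+8)$, at least $N$ sites of depth $\ell$ have $0\ne d_1\neq\infty$. For small $\delta_0$, rule 4 gives
$$f\le\frac1{4K+8}+2K^{\ell+1}\delta_0<\frac1{2K+3}.$$
Rules 3 and 4 also give $p\le f^K$ and $f\le2(K+1)p+f^K\le(2K+3)f^2$. Hence $f=p=0$.

*Step 3: continuity.* Choose $M$ with $\mathbb E\min(1,\|G^+\|/M)<\delta_0$, and put
$$\Phi(\varepsilon,w_\beta)=\mathbb E\min(1,\|\mathcal G_0\|/M).$$
By strong resolvent convergence, $\Phi$ is continuous for $\varepsilon>0$, $w_\beta\ge0$. Steps 1 and 2 prove the theorem along any sequence with $\Phi\le\delta_0$, and then $\lim\Phi<\delta_0$.

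Suppose $\Phi>\delta_0$ along some sequence tending to $(0,0)$. With the same $w_\beta$, and $\varepsilon\to0$ sufficiently slowly, Theorem 1(a) gives $\Phi<\delta_0$ eventually. Intermediate values of $\varepsilon$ then give a sequence with $\Phi=\delta_0$, which we have just excluded. ∎

### C. Solutions of sc-type: instability

Start from a hyperbolic solution and iterate the AAT equation $n+1$ times with a small source $\varepsilon$. To first order, the result has $d_1=\varepsilon\chi_n$, where
$$\chi_n=\sum_{k=0}^n\mathcal L_G^k(GG^*).$$
Thus $\chi_n$ measures the instability toward boost-symmetry breaking that was examined numerically in [1].

**Theorem 3.** No hyperbolic or nilpotent solution is stable. Moreover, every $r=1$ solution other than $G^\pm$, and so every hyperbolic solution, satisfies

$$
\liminf_{n\to\infty}\frac1n\log\operatorname{tr}\chi_n>0\quad\text{almost surely}. \tag{6}
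$$

Neither type has the form (4), which proves the first assertion. The second follows from Theorem 1, Lemma 3 and the next lemma with $A=G$ and $\eta=1$. The moment hypotheses hold by (1) and Lemma 1.

**Lemma 6.** Let $A$ be an invertible $N\times N$ field with $\mathbb E\log^+\|A_0^{-1}\|<\infty$ and $\mathbb E(\|A_0\|^{1/2}\mid\mathcal D_0)\le C$. Let $\eta\not\equiv0$ be a field with values in $[0,1]$. If $A$ has no non-zero supersolution, then $\chi_n=\sum_{k\le n}\mathcal L_A^k(\eta AA^*)$ obeys (6).

*Proof.* Put $\zeta_n=\log(1+\operatorname{tr}\chi_n)$ and $a_n=\mathbb E\zeta_n$. Integrating along each path from the root downward gives $\mathbb E(\operatorname{tr}\chi_n)^{1/4}\le C^{n+1}$, so $a_n\le C(n+1)$.

At the root, $\zeta_{n+1}$ is at least the maximum of two independent copies of $\zeta_n$, minus an integrable variable that does not depend on $n$. Taking expectations as in [12] gives

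$$
\mathbb E|\zeta_n-a_n|\le2(a_{n+1}-a_n)+C. \tag{7}
$$

Suppose $a_{n+1}-a_n\to0$ along a subsequence. Along it, $e^{-a_n}\chi_n$ is tight, and the non-negative matrix $e^{-a_n}(\chi_{n+1}-\chi_n)$ tends to zero in probability. Since $\chi_{n+1}\ge\mathcal L_A\chi_n$, any limit point is a supersolution. It is non-zero, by (7) if $a_n\to\infty$ and by $\chi_n\ge\chi_0$ otherwise. This contradicts the hypothesis.

Hence $a_n\ge cn$ for large $n$. Each interval $[2^m,2^{m+1})$ contains an $n$ with $a_{n+1}-a_n\le C$. For that $n$, (7) gives $\mathbb P(\zeta_n<cn/2)\le C2^{-m}$. The Borel–Cantelli lemma and the monotonicity of $\chi_n$ give (6). ∎

### D. Solutions of sc-type: existence

**Theorem 4.**

(a) A nilpotent solution exists if and only if $E$ is non-metallic.

(b) A hyperbolic solution exists at every metallic $E$.

(c) If $N=1$ and $E$ is non-metallic, then $G^+$ is the only $r=1$ solution in the whole complex plane. In particular, no hyperbolic solution exists.

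Below we solve equations with sources by the Schauder–Tychonoff theorem. It applies because the laws obeying the tail bound of Lemma 1 form a weakly compact convex set, which the AAT map sends continuously into itself. We may also impose a closed convex condition preserved by the map.

*Proof of (a).* A nilpotent solution is the same as a Hermitian solution $G$ together with a non-zero field $d_1=\mathcal L_Gd_1\ge0$. Such a $G$ is stable, so $G=G^+$ and $E$ is non-metallic.

Conversely, let $E$ be non-metallic. Add the source $i\varepsilon$ independently at each site with probability $\varepsilon$, and take a solution with $J=-\operatorname{Im}G\ge0$. Then $J$ is a non-zero supersolution, and $J_0=(\mathcal L_GJ)_0$ with probability $1-\varepsilon$. As $\varepsilon\to0$, Lemma 5 gives a solution $G$ and a non-zero $d_1=\mathcal L_Gd_1$. By Theorem 1, $G=G^+$, which is Hermitian. ∎

At a boundary point of the metal, one can instead apply Lemma 5 to $-\operatorname{Im}G^+$ along metallic parameters. Continuity gives $m\to0$. The boost $e^\varphi=1/m$ then makes the metallic solutions converge, along a subsequence, to a nilpotent one. This proves the existence of boosted limits of the kind proposed in [5].

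**Transfer matrices.** For an $r=1$ solution, put
$$\Sigma_x=G_x^{-1},\qquad g_x=T_xG_xT_x^*,\qquad S_x=\sum_jg_{xj}.$$
Fix a path $0,x_1,\dots,x_n=x$, and abbreviate the index $x_k$ by $k$. Put $U_k=\Sigma_k+g_{k+1}$, which depends only on $V_k$ and the side branches at $x_k$. Define
$$\psi_x=G_nT_n^*\cdots G_1T_1^*,\qquad M_n=\Theta_1\Xi_1\Theta_2\cdots\Xi_{n-1}\Theta_n,$$
where
$$\Theta_k=\begin{pmatrix}T_k^{*-1}&0\\0&T_k\end{pmatrix},\qquad \Xi_k=\begin{pmatrix}U_k&-1\\1&0\end{pmatrix}.$$
The factors of $M_n$ are independent of each other and of the data at $x$. Induction on (1) gives

$$
\binom{1}{g_1}=M_n\binom{\Sigma_x}{1}\psi_x. \tag{8}
$$

Let $s_N$ denote the $N$th largest singular value. Let the rows of the $N\times2N$ matrix $(\alpha_1,\alpha_2)$ be the adjoints of the first $N$ right singular vectors of $M_n$. With $\Gamma=1+\max_{|y|=1}\|g_y\|$, equation (8) implies

$$
\|\psi_x\|\le\Gamma\,s_N(M_n)^{-1}\|(\alpha_1\Sigma_x+\alpha_2)^{-1}\|. \tag{9}
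$$

The next lemma uses the resonance mechanism of Aizenman and Warzel [8], which Shamis extended to matrix potentials [9]. We combine it with a branching process so that it also applies to fields of indefinite sign.

**Lemma 7.** Let $G$ be a Hermitian solution and $B$ an almost surely non-zero Hermitian field. Assume one of the following:

(i) $B$ is a supersolution.

(ii) $B=\xi G^2+\mathcal L_GB$, where the $\xi_x$ are independent real sources and the joint law is invariant under $(B,\xi)\to(-B,-\xi)$.

Then

$$
\sup_nK^n\,\mathbb E\,s_N(M_n)^{-1}<\infty. \tag{10}
$$

*Proof. Step 1: one resonance.* We show that there are $R$ and $c$ such that, for $|x|=n\ge3$,

$$
\mathbb P\big(\|\psi_x\|\ge4,\ \|S_0\|\le R,\ \|\Sigma_x\|\le R\big)\ge c\,\mathbb E\,s_N(M_{n-2})^{-1}. \tag{11}
$$

Let $\mathsf g$ be the inverse of the Hermitian block tridiagonal matrix with diagonal $U_1,\dots,U_{n-1}$ and upper diagonal $-T_2,\dots,-T_{n-1}$. Put
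$$a=T_1\mathsf g_{11}T_1^*,\qquad\gamma=T_1\mathsf g_{1,n-1}T_n,\qquad\kappa=T_n^*\mathsf g_{n-1,n-1}T_n.$$
The Schur formula gives
$$\psi_x=(\Sigma_x-\kappa)^{-1}\gamma^*,\qquad g_1=a+\gamma(\Sigma_x-\kappa)^{-1}\gamma^*.$$
By (8), $\gamma^{*-1}$ is the upper left block of $M_n$. Hence $\|\gamma\|\ge s_N(M_n)^{-1}$.

Condition on the factors of $\tilde M=\Theta_2\Xi_2\cdots\Theta_{n-1}$, which has the law of $M_{n-2}$. The block of $\mathsf g$ on the two end sites is $(Z-V_1\oplus V_{n-1})^{-1}$, with $Z$ Hermitian and independent of these two potentials. Averaging over their common scalar shift bounds the tail of its norm by $C/t$.

So, for a fixed $R_0\ge1$ and with conditional probability at least $1/2$,
$$\|a\|,\|\gamma\|,\|\kappa\|,\|S_0-g_1\|\le R_0,\qquad\|\gamma\|\ge c\,s_N(\tilde M)^{-1}.$$

On this event put $\mu=\|\gamma\|/(8R_0)$. Require that $\Sigma_x-\kappa$ have one eigenvalue in $[\mu/2,\mu]$, with a unit eigenvector $v$ satisfying $|\gamma v|\ge\|\gamma\|/2$, and all other eigenvalues in $[1,2]$. By Weyl's integration formula, this set of matrices has volume at least $c\mu$. The matrix $\Sigma_x$ is independent of the variables used so far, and its density is bounded below on compact sets.

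When the requirement is met, $\|\psi_x\|\ge4$, $\|g_1\|\le17R_0^2$ and $\|\Sigma_x\|\le R_0+2$. This proves (11).

*Step 2: repeated resonances.* Let $\mathcal F_m$ be generated by the $T_y$ and $G_y$ with $|y|\le m$. Given $\mathcal F_m$, the subtrees at depth $m$ are independent, and each is conditioned only on its $\Sigma_x$.

Write $\varrho$ for the GUE density. The conditional law of $\mathcal D_x$ has density at least $\varrho(E-\Sigma_x-S_x)/\max\varrho$ relative to its unconditioned law. This is bounded below when $\|\Sigma_x\|,\|S_x\|\le R$.

Fix a unit vector $\phi$ and put $\phi_x=\psi_x\phi$. Call a descendant $y$ at distance $n$ from $x$ an *offspring* of $x$ if $\|\Sigma_y\|\le R$ and $|\phi_y|\ge2|\phi_x|$. Combine (11), the density bound, and invariance under a common unitary rotation of the $T_{xj}$. They show that a site with $\|\Sigma_x\|\le R$ has conditional mean offspring number at least $cK^n\mathbb E\,s_N(M_{n-2})^{-1}$.

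Suppose (10) fails, and fix $n$ so that this mean is at least 2. The offspring number $\nu$ is at most $K^n$. By convexity, for $t<1$ close to 1, the conditional expectation of $t^\nu$ is at most
$$1-2K^{-n}(1-t^{K^n})\le t.$$
The process started from such a site therefore dies out with probability at most $t$. Thus, with probability bounded below uniformly in $k$, some site $x$ of depth $m=kn$ has $\|\Sigma_x\|\le R$ and $|\phi_x|\ge2^k$. Choose it $\mathcal F_m$-measurably.

*Step 3: contradiction.* Put $Q_y=\sum_jT_{yj}B_{yj}T_{yj}^*$. For a unit vector $e$, the number $e^*Q_ye$ is almost surely non-zero, and its joint law with $\|S_y\|$ does not depend on $e$. By the density bound, $|\phi_x^*Q_x\phi_x|\ge c4^k$ with conditional probability at least $c$.

In case (i), $\phi^*Q_0\phi\ge\phi_x^*Q_x\phi_x$. In case (ii),
$$\phi^*Q_0\phi=\sum_{0<|y|\le m}\xi_y|\phi_y|^2+\sum_{|y|=m}\phi_y^*Q_y\phi_y.$$
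Given $\mathcal F_m$, the term $\phi_x^*Q_x\phi_x$ is symmetric and independent of the others. So the sum is at least as large in modulus with probability at least $1/2$.

In both cases, $\mathbb P(\|Q_0\|\ge c4^k)\ge c$ for all $k$, which is impossible. ∎

*Proof of Theorem 4(b).* Solve the $r=1$ equation with source $ib_x$ among laws invariant under $G\to G^*$. Let $w_\beta\to0$ along a weakly convergent subsequence. The limit solves (1) and has the same symmetry. We must show that it is not Hermitian, so suppose that it is.

Before the limit, $B=\operatorname{Im}G$ is almost surely non-zero and obeys
$$B_0=G_0\Big(-b_0+\sum_jT_jB_jT_j^*\Big)G_0^*.$$
Given $b_0$ and the $B_j$, a diagonal entry of the bracket is a constant plus a sum of independent unit exponential variables, weighted by the eigenvalues of the $B_j$. Its density is at most $1/\max_j\|B_j\|$. Lemma 5 therefore applies to $\zeta=\log\|B\|$.

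Divide $B$ and $b$ by the median of $\|B\|$. The displayed equation shows that the rescaled $b$ is also tight. A further limit satisfies hypothesis (ii) of Lemma 7, so (10) holds.

Let $\eta_x=1\{\|\Sigma_x\|\le R\}$ and $0<s<1$. For invertible $\alpha_1$, put $F=(\Sigma_x+\alpha_1^{-1}\alpha_2)^{-1}$. The rows of $(\alpha_1,\alpha_2)$ are orthonormal, so
$$\|(\alpha_1\Sigma_x+\alpha_2)^{-1}\|=\|(F,\,1-F\Sigma_x)\|.$$
By Lemma 1, the $s$th moment of this norm on $\{\eta_x=1\}$ is bounded uniformly in $(\alpha_1,\alpha_2)$. Fatou's lemma extends the bound to singular $\alpha_1$. Now (9), (10) and Jensen's inequality give

$$
\mathbb E\sum_{|x|=n}\eta_x\big(\|\psi_x\|/\Gamma\big)^s\le C_sK^{(1-s)n}. \tag{12}
$$

Apply the Borel–Cantelli lemma and let $s\uparrow1$. It follows that $\sum_{|x|\le n}\eta_x\|\psi_x\|^2$ grows subexponentially. Lemma 6 then provides a non-zero supersolution, so $G=G^\pm$ by Theorem 1. This is impossible, because $G$ is Hermitian and $E$ is metallic. ∎

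*Proof of Theorem 4(c).* The solution $G=G^+$ is real and stable, so (10) holds. Suppose that $G'\not\equiv G$ is another solution, and combine the two into one field. Put $\tau_j=|T_j|^2$ and $A=|GG'|^{1/2}$. Then

$$
G_0-G_0'=G_0G_0'\sum_j\tau_j(G_j-G_j'). \tag{13}
$$

We first show that $A$ has no non-zero supersolution $P$. If it had one, the property $|G-G'|\le CP$ would pass from children to parent. For $C=2KR^4$, this property holds at the root whenever all $\tau_j^{1/2},|G_j|,|G_j'|\le R$ and some $\tau_jP_j\ge1/R$. Lemmas 1–3 show that it holds almost surely when $R$ is large.

Take the least admissible constant $\rho>0$. As in Lemma 4, the supersolution $\rho P-|G-G'|$ cannot be positive, so it vanishes. The triangle inequality in (13) is then an equality. The independent numbers $G_j-G_j'$ thus have a common argument, which must be deterministic. Equation (13) now gives $\Sigma_0\Sigma_0'>0$. This is impossible, because $\Sigma_0'-\Sigma_0\ne0$ does not depend on $V_0$, while $\Sigma_0$ ranges over $\mathbb R$ with $V_0$.

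By Lemma 6, $\sum_{|x|\le n}\eta_x|\psi_x\psi_x'|$ therefore grows exponentially. Here we take $R$ large and
$$\eta_x=1\big\{|\Sigma_x|,|\Sigma_x'|\le R,\ |G_{x1}-G'_{x1}|\ge1/R\big\}.$$

For an upper bound, apply (9) to both solutions. Since $|\det M_n'|=1$, we have $s_1(M_n')\ge1$. Change variables from $(V_x,\tau_{x1})$ to $(\Sigma_x,\tau_{x1})$, whose conditional density is bounded. For fixed $\Sigma_x$, varying $\tau_{x1}$ moves $\Sigma_x'$ along a line at speed at least $1/R$.

When $|\alpha_1|^2+|\alpha_2|^2=1$ and $s<1$, the integral of $|\alpha_1z+\alpha_2|^{-s}$ along any line within $|z|\le R$ is uniformly bounded. Integrating first over $\tau_{x1}$ and then over $\Sigma_x$ gives
$$\mathbb E\sum_{|x|=n}\eta_x\left|\frac{\psi_x\psi_x'}{\Gamma\Gamma'}\right|^s\le C_sK^n\,\mathbb E\,s_1(M_n)^{-s}\le C_sK^{(1-s)n}.$$
As after (12), this contradicts exponential growth. ∎

**Both regions are non-empty.** At a non-metallic energy, (10) and Jensen's inequality give $\log K\le\mathbb E\log\|\Theta_1\|+\mathbb E\log\|\Xi_1\|$. For $K\ge8$, take $s=1-1/\log K$. Lemma 1 gives
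$$\mathbb E\|\Xi_1\|^s\le C_N\big(1+|E|^s+w^s+w^{-s}K\log K\big).$$
Hence $E$ is metallic whenever
$$C_N\big(1+|E|+w+w^{-1}K\log K\big)<K.$$
For large $K$, this includes the strong-disorder range $C\log K\le w\le K/C$, $|E|\le K/C$.

In the other direction, the fractional moment method [13] applied to $\operatorname{Im}G^+=\mathcal L_{G^+}\operatorname{Im}G^+$ gives
$$\mathbb E\|\operatorname{Im}G^+\|^{1/4}\le C_NKw^{-1/2}\,\mathbb E\|\operatorname{Im}G^+\|^{1/4}.$$
All energies are therefore non-metallic for large $w$.

## V. Conclusion

The boost-invariant solution of [1] is a true solution of the AAT equation at every metallic energy, for all $N$ and $K\ge2$. For $N=1$ its domain of existence is exactly the metal. It has no interval of stability, and the sources never select it. Adding orbitals or replicas produces no new stable solution.

For $N=1$, this solution also does not signal singular continuous spectrum. The singular part of a local spectral measure is carried by energies at which the self-energy is real. Within the metallic set, these form a Lebesgue-null set independent of the local potential, and spectral averaging [14] gives that set zero weight. The spectrum is thus purely absolutely continuous wherever the hyperbolic solution exists.

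We have proved the converse in Theorem 4(c) only for $N=1$. For nilpotent solutions we have shown failure of stability, but no growth rate. Our limits are taken in infinite volume, so they do not address the finite-volume zero-mode integral of [5]. All proofs use the independence of branches, and the finite-dimensional proposal of [4] remains open. If that phase exists, it is not described by a stable solution of the AAT equation.
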